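\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\uL}{\underline{L}}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the annealed Green function estimates]
{A short proof of the annealed estimates on the Green functions}
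\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gloria and Marahrens proved that, for stationary measurable coefficients satisfying a logarithmic Sobolev inequality, all moments of the gradient and of the mixed second gradient of the elliptic Green function on $\R^d$ decay at the constant-coefficient rates. We give a short proof of this theorem and of the accompanying Lipschitz estimate. The logarithmic Sobolev inequality is applied to a single quantity, the $\ell^2$-tail of the kernel of $\nabla(\nabla\cdot A\nabla)^{-1}\nabla\cdot$, for which stationarity turns it into a recursion between two consecutive dyadic scales. The random constants we obtain do not depend on the massive term.
\end{abstract}


\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimensions $d>2$, the Green function $G$ of a scalar uniformly elliptic operator $-\nabla\cdot A\nabla$ is comparable to that of the Laplacian, however rough the coefficients are. Its derivatives behave differently. The rates $|x|^{1-d}$ for $\nabla G$ and $|x|^{-d}$ for the mixed derivative $\nabla\nabla G$ encode a Lipschitz estimate at large scales, which is false for general coefficients. Avellaneda and Lin \cite{AL} showed that periodicity restores this estimate.

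\medskip

For stationary random coefficients, Delmotte and Deuschel \cite{DD} obtained these rates for the second moment of $\nabla G$ and the first moment of $\nabla\nabla G$. Marahrens and Otto \cite{MO} reached all moments on the lattice by means of a logarithmic Sobolev inequality (LSI), and Gloria and Marahrens \cite{GM} did so on $\R^d$, for measurable and possibly non-symmetric coefficients. The proof in \cite{GM} starts from the Delmotte--Deuschel bounds and applies (LSI) to local averages of $\nabla\nabla G$, and then of $\nabla G$, at a given pair of points. The resulting error terms are absorbed using weighted deterministic bounds, which rest on Meyers' estimate, on H\"older regularity and, for $d=2$, on the addition of a third dimension.

\medskip

A second route goes through homogenization. One proves a quantitative homogenization result or constructs sublinear correctors, transfers the regularity of the homogenized equation by a Campanato iteration \cite{AS,GNO,AKM}, and then deduces bounds on the Green function, as done by Bella and Giunti \cite{BG}. This gives more, in particular stretched exponential moments, but requires a substantial theory.

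\medskip

The purpose of this article is to give a short proof of the Green function estimates of \cite{GM}, see Theorem~\ref{thm:green}, and of the Lipschitz estimate of \cite{GM}, see Theorem~\ref{thm:lip}. We keep the idea of \cite{MO} that (LSI) upgrades a low moment, but we change the random variable. Instead of a value of $\nabla\nabla G$, we consider its tail $\zeta_R$, which is essentially the $L^2$-norm of $\nabla\nabla G$ on $B_1\times(\R^d\setminus B_R)$. This choice has three advantages.
\begin{itemize}
\item The second moment of $\zeta_R$ is bounded by averaging a deterministic estimate.
\item The sensitivity of $\zeta_{2R}$ is controlled by translates of $\zeta_R$, so that stationarity closes the estimate without any weight.
\item Up to a constant, $R^{d/2}\zeta_{R/4}$ is a Lipschitz constant for $A$-harmonic functions on $B_R$.
\end{itemize}
The first derivative of the Green function and the massive term play no role in the probabilistic argument, and $d=2$ is not a special case. We use neither the Delmotte--Deuschel bounds, nor Meyers' estimate, nor correctors. The results we quote are the classical estimates \eqref{eq:interior}--\eqref{eq:G2}, which hold for every coefficient field and are also taken as given in \cite{GM}.

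\medskip

Several ingredients come from earlier work. The passage from an off-diagonal $L^2$-bound to a second moment on annuli, and from there to harmonic functions by a cut-off, is that of Marahrens and Otto \cite{MO2}. The off-diagonal bound itself is known \cite{MO2,CGO}. The combination of Jensen's inequality, the square-summability of $\nabla\nabla G$ and stationarity was used by Ben-Artzi, Marahrens and Neukamm \cite{BMN} to bound the gradient of the discrete corrector, see also \cite[Section~3]{BO}. Applying a Lipschitz estimate in each variable of the Green function is the method of \cite{AL,BG}. Our contribution is the observation that, once applied to the tail, these devices suffice for the whole theorem.

\section{Statement of the main results}

\subsection{Notation and assumptions on the coefficient field}

Fix $d\ge2$ and $\lambda\in(0,1]$. We denote by $\Omega$ the set of measurable maps $A:\R^d\to\R^{d\times d}$ such that
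\[
|A(x)\xi|\le|\xi|\quad\text{and}\quad \xi\cdot A(x)\xi\ge\lambda|\xi|^2\qquad\text{for all }x,\xi\in\R^d,
\]
with the $\sigma$-algebra generated by the integrals of $A$ against test functions. An \emph{ensemble} is a probability measure on $\Omega$, whose expectation we write $\expec{\cdot}$. It is \emph{stationary} if it is invariant under the shifts $\tau_zA:=A(\cdot+z)$, $z\in\R^d$. The transpose of $A$ is $A^*$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\|f\|_{\uL^p(B)}:=(\fint_B|f|^p)^{1/p}$.

For $U\subset\R^d$ and $\xi:\Omega\to\R$, let $(\osc_U\xi)(A)$ be the oscillation of $\xi$ over the set of all $\tilde A\in\Omega$ that agree with $A$ outside $U$. For a random variable $F\ge0$ we set $\Ent(F):=\langle F\log(F/\langle F\rangle)\rangle$.

\begin{definition}[Logarithmic Sobolev inequality (LSI)]
An ensemble satisfies (LSI) with constants $\rho,\ell>0$ if, for every random variable $\xi$,
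\begin{equation}\label{eq:LSI}
\Ent(\xi^2)\,\le\,\frac2\rho\expec{\int_{\R^d}\Big(\osc_{B_\ell(z)}\xi\Big)^2dz}.
\end{equation}
The right-hand side is understood as an outer expectation. \qed
\end{definition}

\subsection{Lipschitz-regularity theory}

We begin with \cite[Theorem~2.3]{GM}.

\begin{theorem}\label{thm:lip}
Assume stationarity and (LSI), and let $d<p<\infty$. To each $R\ge2\ell$ and $x\in B_R\setminus B_{2\ell}$ one can associate a random variable $\calY_R(x)$ with the following properties. Whenever $\mu\ge0$, $f\in L^p(B_{2R})$, and $u$ is a weak solution of $\mu u-\nabla\cdot A\nabla u=f$ in $B_{2R}$,
\begin{equation}\label{eq:lip}
\fint_{B_\ell}\frac{|u(x+x')-u(x')|}{|x|}\,dx'\,\le\,\calY_R(x)\Big(R^{-1}\|u\|_{\uL^2(B_{2R})}+R\|f\|_{\uL^p(B_{2R})}\Big).
\end{equation}
Moreover, $\expec{\calY_R(x)^q}^{1/q}\le C(d,\lambda,p,q,\rho,\ell)$ for all $1\le q<\infty$. \qed
\end{theorem}

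\subsection{Bounds on the Green functions}

For $\mu>0$, the Green function $G_\mu(\cdot,y;A)$ is the solution in $W^{1,1}(\R^d)$, continuous away from $y$, of
\[
\mu G_\mu(\cdot,y)-\nabla\cdot A\nabla G_\mu(\cdot,y)=\delta_y.
\]
We write $\nabla G_\mu$ for the gradient in the first variable and $\nabla\nabla G_\mu$ for the mixed derivative $\nabla_x\nabla_yG_\mu$. For $\mu=0$ these two derivatives are, as in \cite[Remark~3.2]{GM}, the limits as $\mu\downarrow0$, taken in the sense of distributions away from the singularity. For $|x|\ge3\ell$ we set
\[
(\nabla G_\mu)_\ell(x,0):=\|\nabla G_\mu(\cdot,0)\|_{\uL^2(B_\ell(x))},\qquad
(\nabla\nabla G_\mu)_\ell(x,0):=\|\nabla\nabla G_\mu\|_{\uL^2(B_\ell(x)\times B_\ell)}.
\]
The main result is \cite[Theorem~2.5]{GM}.

\begin{theorem}\label{thm:green}
Assume stationarity and (LSI). There are a constant $c=c(d,\lambda)>0$ and a random field $\calY$ such that, for all $|x|\ge3\ell$ and all $\mu\ge0$,
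\begin{align}
(\nabla G_\mu)_\ell(x,0)&\,\le\,\calY(x)\,|x|^{1-d}e^{-c\sqrt\mu|x|},\label{eq:green1}\\
(\nabla\nabla G_\mu)_\ell(x,0)&\,\le\,\calY(x)\,|x|^{-d}e^{-c\sqrt\mu|x|}.\label{eq:green2}
\end{align}
Moreover, $\sup_{|x|\ge3\ell}\expec{\calY(x)^q}^{1/q}\le C(d,\lambda,q,\rho,\ell)$ for all $1\le q<\infty$. \qed
\end{theorem}

\begin{remark}
In both theorems a single random constant serves for all $\mu\ge0$. The field constructed in the proof of \cite[Theorem~2.5]{GM} depends on $\mu$, with moments that are bounded uniformly in $\mu$. \qed
\end{remark}

\section{Structure of the proofs and auxiliary results}

Replacing $A$ by $A(\ell\,\cdot)$ and $\mu$ by $\ell^2\mu$ preserves both theorems and turns $(\rho,\ell)$ into $(\rho\ell^{-d},1)$. We therefore assume that $\ell=1$. Note also that the law of $A^*$ is stationary and satisfies (LSI) with the same constants. The symbol $\lesssim$ hides constants that depend only on $d,\lambda,\rho$ and the exponents $p,q$. The rate $c>0$ depends only on $d$ and $\lambda$, and may decrease from line to line.

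\medskip

We first state the classical estimates that we use. Let $\mu\ge0$, $p>d$, $0<\theta<1$, and let $u\in H^1(B_R)$ solve $\mu u-\nabla\cdot A\nabla u=f$ in $B_R$. Caccioppoli's inequality and the local boundedness estimate \cite[Theorem~8.17]{GT} give
\begin{equation}\label{eq:interior}
R\|\nabla u\|_{\uL^2(B_{\theta R})}+\|u\|_{L^\infty(B_{\theta R})}\,\le\,C(d,\lambda,p,\theta)\Big(\|u\|_{\uL^2(B_R)}+R^2\|f\|_{\uL^p(B_R)}\Big).
\end{equation}
The constant is independent of $\mu$ because $-\nabla\cdot A\nabla u_\pm\le|f|$. Next, for $\mu>0$ the Green function is the integral kernel of $(\mu-\nabla\cdot A\nabla)^{-1}$, it satisfies $G_\mu(x,y;A)=G_\mu(y,x;A^*)$, and for all $R>0$,
\begin{gather}
0\le G_\mu(x,y)\,\lesssim\,|x-y|^{2-d}\log\Big(2+\frac1{\sqrt\mu|x-y|}\Big)e^{-c\sqrt\mu|x-y|},\label{eq:G1}\\
\Big(R^{-d}\int_{R<|x-y|\le2R}|\nabla G_\mu(x,y)|^2dx\Big)^{\frac12}\,\lesssim\,R^{1-d}e^{-c\sqrt\mu R}.\label{eq:G2}
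\end{gather}
These bounds hold for every $A\in\Omega$, and the logarithm is superfluous if $d>2$. They are proved in \cite{GO} following \cite{GW}, and recalled in \cite[Definition~3.1]{GM}. We only need them in Section~\ref{sec:green}.

\medskip

We now introduce the tail. For $g\in L^2(\R^d)^d$, the Lax--Milgram theorem provides $u\in H^1_\loc(\R^d)$ with $\nabla u\in L^2(\R^d)^d$, unique up to a constant, such that
\[
\int\nabla\phi\cdot A\nabla u=\int\nabla\phi\cdot g\qquad\text{for all $\phi\in H^1_\loc(\R^d)$ with $\nabla\phi\in L^2(\R^d)^d$}.
\]
Set $T(A)g:=\nabla u$. The operator $T=T(A)$ on $L^2(\R^d)^d$ satisfies $\|T\|\le\lambda^{-1}$ and $T(A)^*=T(A^*)$. For $z\in\Z^d$, let $U_z:=B_d(z)$ and let $\chi_z$ be the multiplication by the indicator function of $U_z$. The balls $U_z$ have bounded overlap. Since $1+\frac12\sqrt d\le d$, every unit ball is contained in the ball $U_z$ for which $z$ is nearest to its center. Using the operator norm, we define
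\[
k(x,y):=\|\chi_xT\chi_y\|\quad(x,y\in\Z^d),\qquad\quad
\zeta_R:=\Big(\sum_{y\in\Z^d,\,|y|\ge R}k(0,y)^2\Big)^{\frac12}\quad(R\ge0).
\]
Clearly $k(x,y;\tau_zA)=k(x+z,y+z;A)$ for $z\in\Z^d$, and $k(x,y;A^*)=k(y,x;A)$. All sums over points below run over $\Z^d$.

\medskip

The kernel $k$ has two deterministic properties. The first one is square-summability off the diagonal.

\begin{lemma}\label{lem:HS}
For all $A\in\Omega$ and $R\ge d$,
\begin{equation}\label{eq:HS}
\sum_{|x|\le R}\ \sum_{|y|\ge6R}k(x,y)^2\,\lesssim\,1.
\end{equation}
Moreover, for all $x\in\Z^d$,
\begin{equation}\label{eq:row}
\sum_y\big(k(x,y)^2+k(y,x)^2\big)\,\lesssim\,1.
\end{equation}
\qed
\end{lemma}

The second one is a sensitivity estimate, of the kind used in \cite{MO,GM}. Because $k$ is an operator norm, it holds for all positions of the three points.

\begin{lemma}\label{lem:sens}
If $A,\tilde A\in\Omega$ agree outside $U_z$, then for all $x,y\in\Z^d$,
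\[
|k(x,y;\tilde A)-k(x,y;A)|\,\le\,6\lambda^{-1}\,k(x,z;A)\,k(z,y;A).
\]
\qed
\end{lemma}

These two lemmas are all that is needed about the equation to prove the following proposition, which is the only place where (LSI) enters.

\begin{proposition}[Decay of the tail]\label{prop:tail}
Assume stationarity and (LSI). For all $1\le q<\infty$ and $R>0$,
\[
\big\langle\zeta_R^{2q}\big\rangle^{\frac1{2q}}\,\lesssim\,R^{-\frac d2}.
\]
\qed
\end{proposition}

By duality, the decay of the tail yields a Lipschitz estimate, from which both theorems follow quickly.

\begin{proposition}[Interior gradient estimate]\label{prop:grad}
Assume stationarity and (LSI), and let $d<p<\infty$. There are random variables $X_R$, $R\ge\frac65$, with $\expec{X_R^q}\lesssim1$ for all $1\le q<\infty$, such that for all $\mu\ge0$ and all solutions $u\in H^1(B_R)$ of $\mu u-\nabla\cdot A\nabla u=f$ in $B_R$,
\begin{equation}\label{eq:grad}
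\|\nabla u\|_{L^2(B_1)}\,\le\,X_R(A)\Big(R^{-1}\|u\|_{\uL^2(B_R)}+R\|f\|_{\uL^p(B_R)}\Big).
\end{equation}
\qed
\end{proposition}

\begin{remark}[Measurability]
The Borel sets of the $L^2_\loc$-topology on $\Omega$ are measurable. For this topology, $A\mapsto T(A)g$ is continuous, by \eqref{eq:resolvent} below and dominated convergence, and so is $(x,A)\mapsto\tau_xA$. Hence $k(x,y)$ is measurable as a countable supremum. The quantities $X_R$, $\calY_R$ and $\calY$ will be given by explicit formulas in terms of the tails, and are thus jointly measurable in all their arguments. \qed
\end{remark}

\section{Proof of the estimates on the Green functions}\label{sec:green}

We deduce Theorem~\ref{thm:green} from Proposition~\ref{prop:grad} with $p=2d$, which we apply once in each variable. Let $\mu>0$.

\step{1} Proof that for $R\ge\frac65$ and $\frac32R\le|x-y|\le\frac72R$,
\begin{equation}\label{eq:first}
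\|\nabla G_\mu(\cdot,y;A)\|_{L^2(B_1(x))}\,\lesssim\,X_R(\tau_xA)\,R^{1-d}e^{-c\sqrt\mu R}.
\end{equation}
Let $u:=G_\mu(\cdot,y)$ and let $\bar u$ be its average on $B_R(x)$. In this ball, $u-\bar u$ solves the equation with right-hand side $-\mu\bar u$. By \eqref{eq:grad} and Poincar\'e's inequality,
\[
\|\nabla u\|_{L^2(B_1(x))}\,\lesssim\,X_R(\tau_xA)\Big(\|\nabla u\|_{\uL^2(B_R(x))}+\mu R\,\bar u\Big).
\]
The points of $B_R(x)$ are at distance between $\frac12R$ and $\frac92R$ from $y$. The first term in the parentheses is therefore controlled by \eqref{eq:G2}. For the second one, \eqref{eq:G1} gives, with $s:=\sqrt\mu R$,
\[
\mu R\,\bar u\,\lesssim\,R^{1-d}s^2\log(2+\tfrac2s)e^{-cs}\,\lesssim\,R^{1-d}e^{-cs/2}.
\]

\step{2} Proof that for $|x|\ge3$ and $R:=\frac25|x|$,
\begin{equation}\label{eq:second}
\|\nabla\nabla G_\mu\|_{L^2(B_1(x)\times B_1)}\,\lesssim\,X_R(\tau_xA)\,X_R(A^*)\,R^{-d}e^{-c\sqrt\mu R}.
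\end{equation}
Let $(g_n)$ be an orthonormal basis of $L^2(B_1)^d$, extended by zero, and let $w_n\in H^1(\R^d)$ solve $\mu w_n-\nabla\cdot A\nabla w_n=-\nabla\cdot g_n$. Every $x'\in B_R(x)$ satisfies $\frac32R\le|x'|\le\frac72R$. In particular $g_n$ vanishes on $B_R(x)$, and on this ball
\[
w_n(x')=\int_{B_1}g_n(y)\cdot\nabla_yG_\mu(x',y)\,dy.
\]
We apply \eqref{eq:grad} with $f=0$ to each $w_n$, sum the squares, and use Parseval's identity on both sides:
\begin{align*}
\|\nabla\nabla G_\mu\|^2_{L^2(B_1(x)\times B_1)}=\sum_n\|\nabla w_n\|^2_{L^2(B_1(x))}
&\,\le\,X_R(\tau_xA)^2R^{-2}\fint_{B_R(x)}\sum_nw_n^2\\
&\,=\,X_R(\tau_xA)^2R^{-2}\fint_{B_R(x)}\|\nabla G_\mu(\cdot,x';A^*)\|^2_{L^2(B_1)}\,dx'.
\end{align*}
Estimate \eqref{eq:first}, with $(0,x',A^*)$ in place of $(x,y,A)$, bounds the last integrand and yields \eqref{eq:second}.

\step{3} Conclusion.

\noindent For $|x|\ge3$, $R=\frac25|x|$ and a large enough constant $C$, we set
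\[
\calY(x):=C\,X_R(\tau_xA)\big(1+X_R(A^*)\big).
\]
For $\mu>0$, \eqref{eq:green1} is \eqref{eq:first} with $y=0$, and \eqref{eq:green2} is \eqref{eq:second}. Since $\calY$ does not depend on $\mu$, both estimates extend to $\mu=0$ by lower semicontinuity of the $L^2$-norm. The moment bounds follow from the Cauchy--Schwarz inequality, stationarity, and Proposition~\ref{prop:grad} for the laws of $A$ and $A^*$. \qed

\section{Proof of the Lipschitz regularity theory}

\subsection{Proof of Proposition~\ref{prop:grad}}

For $r\ge1$ set $Z_r:=1+r^{d/2}\zeta_{r/4}$. By Proposition~\ref{prop:tail}, each moment of $Z_r$ is bounded uniformly in $r$. The rest of the proof is deterministic.

\step{1} Proof that if $r\ge1$ and $u\in H^1(B_r)$ solves $\nabla\cdot A\nabla u=0$ in $B_r$, then
\begin{equation}\label{eq:harmonic}
\|\nabla u\|_{L^2(B_1)}\,\lesssim\,Z_r\|\nabla u\|_{\uL^2(B_r)}.
\end{equation}
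This is trivial for $r<4d$, so let $r\ge4d$. Take $h\in L^2(B_1)^d$ of norm one, and write $T^*h=\nabla v$. The annulus $D:=B_r\setminus B_{r/2}$ is covered by the balls $U_y$ with $|y|\ge r/4$, and $h=\chi_0h$. Hence
\[
\|\nabla v\|_{L^2(D)}^2\,\le\,\sum_{|y|\ge r/4}\|\chi_yT^*\chi_0\|^2\,=\,\zeta_{r/4}^2.
\]
We normalize $u$ and $v$ to have zero average on $D$, and choose $\eta\in C_c^\infty(B_r)$ with $\eta=1$ on $B_{r/2}$ and $|\nabla\eta|\lesssim r^{-1}$. Testing the equation for $v$ with $\eta u$ and the equation for $u$ with $\eta v$, we obtain
\[
\int h\cdot\nabla u=\int\nabla v\cdot A\nabla(\eta u)-\int\nabla(\eta v)\cdot A\nabla u=\int_D\big(u\,\nabla v\cdot A\nabla\eta-v\,\nabla\eta\cdot A\nabla u\big).
\]
By Poincar\'e's inequality on $D$, which is connected since $d\ge2$, the right-hand side is $\lesssim\zeta_{r/4}\|\nabla u\|_{L^2(D)}$. Taking the supremum over $h$ gives \eqref{eq:harmonic}.

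\step{2} Proof that if $r\ge1$ and $u\in H^1(B_r)$ solves $-\nabla\cdot A\nabla u=F$ in $B_r$, then
\begin{equation}\label{eq:rhs}
\|\nabla u\|_{L^2(B_1)}\,\lesssim\,W_r\Big(\|\nabla u\|_{\uL^2(B_r)}+r\|F\|_{\uL^p(B_r)}\Big),\qquad W_r:=\sum_{j=0}^J2^{-j\alpha}Z_{r_j},
\end{equation}
where $\alpha:=1-\frac dp>0$, $r_j:=2^{-j}r$, and $J$ is defined by $1\le r_J<2$.

Let $w_j\in H^1_0(B_{r_j})$ solve $-\nabla\cdot A\nabla w_j=F$ in $B_{r_j}$. The energy estimate and H\"older's inequality give
\[
\|\nabla w_j\|_{\uL^2(B_{r_j})}\,\lesssim\,r_j\|F\|_{\uL^2(B_{r_j})}\,\le\,2^{-j\alpha}r\|F\|_{\uL^p(B_r)}.
\]
On $B_1$ we have $u=(u-w_0)+\sum_{j=1}^J(w_{j-1}-w_j)+w_J$. The function $u-w_0$ is $A$-harmonic in $B_{r_0}$, and $w_{j-1}-w_j$ is $A$-harmonic in $B_{r_j}$. We apply \eqref{eq:harmonic} to these terms, and bound $\nabla w_J$ directly using $r_J<2$. This proves \eqref{eq:rhs}.

\step{3} Treatment of the massive term and conclusion.

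\noindent Let $u$ be as in the statement, and set $r:=\frac56R\ge1$ and $r':=\frac{11}{12}R$. Choose $\eta\in C_c^\infty(B_{r'})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $|\nabla\eta|\lesssim R^{-1}$. By \eqref{eq:interior}, $u$ is bounded on $B_{r'}$, so that we may test the equation with $\eta^{2p}|u|^{p-2}u$. After absorbing the cross term by Young's inequality and dropping the gradient term, we find
\[
\mu\int(\eta^2|u|)^p\,\lesssim\,\int_{B_{r'}}(\eta^2|u|)^{p-1}\big(|f|+R^{-2}|u|\big).
\]
H\"older's inequality then gives $\mu\|u\|_{\uL^p(B_r)}\lesssim\|f\|_{\uL^p(B_R)}+R^{-2}\|u\|_{L^\infty(B_{r'})}$. Together with \eqref{eq:interior}, this shows that $F:=f-\mu u$ satisfies
\[
\|\nabla u\|_{\uL^2(B_r)}+r\|F\|_{\uL^p(B_r)}\,\lesssim\,R^{-1}\|u\|_{\uL^2(B_R)}+R\|f\|_{\uL^p(B_R)}.
\]
Thus \eqref{eq:grad} follows from \eqref{eq:rhs} with $X_R:=CW_{5R/6}$. Since $\alpha>0$, Minkowski's inequality gives the moment bounds. \qed

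\subsection{Proof of Theorem~\ref{thm:lip}}

The left-hand side of \eqref{eq:lip} is at most $\int_0^1\fint_{B_1(tx)}|\nabla u|\,dx'dt$. We apply Proposition~\ref{prop:grad} on the ball $B_{3R/4}(tx)\subset B_{7R/4}$, whose radius is at least $\frac32$. This gives \eqref{eq:lip} with
\[
\calY_R(x):=C\int_0^1X_{3R/4}(\tau_{tx}A)\,dt.
\]
The moment bounds follow from Minkowski's inequality and stationarity. \qed

\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma~\ref{lem:HS}}

We use the usual reproducing kernel argument. For $g\in L^2(\R^d\setminus B_{5R})^d$, write $Tg=\nabla u_g$, where $u_g$ has zero average on $B_{5R}$. This function is $A$-harmonic in $B_{5R}$. By \eqref{eq:interior}, Poincar\'e's inequality and the boundedness of $T$,
\[
\|u_g\|_{L^\infty(B_{3R})}\,\lesssim\,R^{1-\frac d2}\|g\|_{L^2}.
\]
Let $(g_n)$ be an orthonormal basis of $L^2(\R^d\setminus B_{5R})^d$. Applying this bound to all finite rational combinations of the $g_n$, we see that $\sum_nu_{g_n}^2\lesssim R^{2-d}$ almost everywhere on $B_{3R}$. By Caccioppoli's inequality,
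\[
\sum_n\int_{B_{2R}}|Tg_n|^2\,\lesssim\,R^{-2}\int_{B_{3R}}\sum_nu_{g_n}^2\,\lesssim\,1.
\]
As an operator from $L^2(\R^d\setminus B_{5R})^d$ to $L^2(B_{2R})^d$, $T$ is therefore Hilbert--Schmidt, with an integral kernel $K$ such that $\iint|K|^2\lesssim1$. If $|x|\le R$ and $|y|\ge6R$, then $U_x\subset B_{2R}$ and $U_y\cap B_{5R}=\emptyset$, so that $k(x,y)^2\le\iint_{U_x\times U_y}|K|^2$. Summing over $x$ and $y$ gives \eqref{eq:HS}.

Taking $R=d$, and using $k\le\lambda^{-1}$ for $|y|<6d$, we get $\sum_yk(0,y)^2\lesssim1$. The same bound for $\tau_xA$ and $\tau_xA^*$ is \eqref{eq:row}. \qed

\subsection{Proof of Lemma~\ref{lem:sens}}

Set $\tilde T:=T(\tilde A)$ and $V:=A-\tilde A$. If $\nabla\tilde u=\tilde Tg$, then $\nabla\cdot A\nabla\tilde u=\nabla\cdot(g+V\nabla\tilde u)$. This gives the first of the resolvent identities
\begin{equation}\label{eq:resolvent}
\tilde T=T+TV\tilde T,\qquad\tilde T=T+\tilde TVT,
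\end{equation}
and the second one follows by exchanging $A$ and $\tilde A$. Inserting the second into the first, and using that $V$ vanishes outside $U_z$, we obtain
\[
\chi_x(\tilde T-T)\chi_y=(\chi_xT\chi_z)\,(V+V\tilde TV)\,(\chi_zT\chi_y).
\]
The middle factor has norm at most $2+4\lambda^{-1}\le6\lambda^{-1}$. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}

By Jensen's inequality we may assume that $q>1$. By \eqref{eq:row}, $\zeta_R\lesssim1$ for all $A$ and $R$, so that all the expectations below are finite.

\step{1} Proof of
\begin{equation}\label{eq:low}
\langle\zeta_R^2\rangle\,\lesssim\,R^{-d}.
\end{equation}
This is clear for $R<7d$. If $R\ge d$ and $|x|\le R$, then $\zeta_{7R}(\tau_xA)^2\le\sum_{|y|\ge6R}k(x,y)^2$. We sum over $x$ and take the expectation. Stationarity and \eqref{eq:HS} give $R^d\langle\zeta_{7R}^2\rangle\lesssim1$.

\step{2} Proof of
\begin{equation}\label{eq:ent}
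\Ent\big(\zeta_{2R}^{2q}\big)\,\lesssim\,\big\langle\zeta_R^{2q}\big\rangle.
\end{equation}
Let $\tilde A$ agree with $A$ outside $U_z$. By Lemma~\ref{lem:sens} and the triangle inequality in $\ell^2$,
\[
|\zeta_{2R}(\tilde A)-\zeta_{2R}(A)|\,\lesssim\,D_z:=k(0,z)\Big(\sum_{|y|\ge2R}k(z,y)^2\Big)^{\frac12},
\]
where $k$ is evaluated at $A$. The last factor is at most $\zeta_R(\tau_zA)$ if $|z|<R$, and it is $\lesssim1$ for every $z$ by \eqref{eq:row}. Consequently,
\[
\sum_zD_z^2\,\lesssim\,S:=\zeta_R(A)^2+\sum_zk(0,z)^2\,\zeta_R(\tau_zA)^2.
\]
Since $\zeta_{2R}\le\zeta_R$, both $\zeta_{2R}(A)$ and $\zeta_{2R}(\tilde A)$ are $\lesssim S^{1/2}$. The mean value theorem thus gives $\osc_{U_z}\zeta_{2R}^q\lesssim S^{(q-1)/2}D_z$, whence
\[
\int_{\R^d}\Big(\osc_{B_1(z')}\zeta_{2R}^q\Big)^2dz'\,\le\,\sum_z\Big(\osc_{U_z}\zeta_{2R}^q\Big)^2\,\lesssim\,S^q.
\]
By \eqref{eq:LSI}, it remains to show that $\langle S^q\rangle\lesssim\langle\zeta_R^{2q}\rangle$. The weights $k(0,z)^2$ have bounded sum, so that Jensen's inequality yields
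\[
S^q\,\lesssim\,\zeta_R(A)^{2q}+\sum_zk(0,z)^2\,\zeta_R(\tau_zA)^{2q}.
\]
Finally, $k(0,z;A)=k(-z,0;\tau_zA)$. By stationarity and \eqref{eq:row},
\[
\sum_z\expec{k(0,z)^2\,\zeta_R(\tau_zA)^{2q}}=\Big\langle\zeta_R^{2q}\sum_zk(-z,0)^2\Big\rangle\,\lesssim\,\big\langle\zeta_R^{2q}\big\rangle.
\]

\step{3} Conclusion.

\noindent Let $\zeta\ge0$ be a bounded random variable with $m:=\langle\zeta^{2q}\rangle>0$. Jensen's inequality for the probability measure with density $\zeta^{2q}/m$ gives $m^{-1}\langle\zeta^{2q}\log\zeta^{2-2q}\rangle\le\log(\langle\zeta^2\rangle/m)$. This can be rewritten as
\[
m\log\frac{m}{\langle\zeta^2\rangle^q}\,\le\,(q-1)\,\Ent(\zeta^{2q}).
\]
We take $\zeta=\zeta_{2R}$ and insert \eqref{eq:low} and \eqref{eq:ent}. In terms of $M(R):=R^{dq}\langle\zeta_R^{2q}\rangle$, we obtain, for some constant $C_0=C_0(d,\lambda,\rho,q)$ and all $R>0$,
\[
M(2R)\log\frac{M(2R)}{C_0}\,\le\,C_0\,M(R).
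\]
If $M(2R)>C_0e^{C_0}$, this forces $M(2R)\le M(R)$. Hence in all cases
\[
M(2R)\,\le\,\max\big\{M(R),\,C_0e^{C_0}\big\}.
\]
Since $M\lesssim1$ on $(0,1]$, we conclude by induction that $M\lesssim1$ on $(0,\infty)$. \qed

\end{document}
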